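\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof.}\enspace}{\hfill$\square$\par\medbreak}
\newcommand{\R}{{\mathbb R}}

\begin{document}
\title{A short convergence proof for convex variational\\ problems in elongated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Le Dret and Mokrane proved that, for a class of convex energies, minimizers on cylinders of increasing size converge to a minimizer on the cross-section. We derive their weak and strong convergence theorems, and their polynomial and exponential rates, from a single weighted inequality. The proof uses neither iteration nor De Giorgi slicing, and it also covers the borderline number of elongated directions.
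\end{abstract}

\section{Introduction}

This article is concerned with the variational form of the ``$\ell\to+\infty$'' problem, whose study goes back to Chipot and Rougirel \cite{CR}. The model case is the Dirichlet problem for $-\Delta u_\ell=f(x_2)$ in ${]-}\ell,\ell[\times{]-}1,1[$. As the two ends of the rectangle move away, their influence fades, and $u_\ell$ tends locally to the solution of the Dirichlet problem on ${]-}1,1[$. For linear elliptic equations, Chipot and Yeressian \cite{CY} obtained an exponential rate by iteration. The $p$-Laplace equation was treated by Chipot and Xie \cite{CX}.

Chipot, Mojsic and Roy \cite{CMR} worked with minimality alone, for uniformly convex densities and mostly with one elongated direction. Le Dret and Mokrane \cite{LM} then considered merely convex densities with $p$-growth and $r$ elongated directions, under a structure condition involving an exponent $k\in[0,p[$. Their results can be summarized as follows. Let $\kappa=p$ if $k=0$ and $\kappa=kp/(p-k)$ if $k>0$. When $r<\kappa$, the local weak limits of the minimizers $u_\ell$ minimize the cross-sectional energy, and the convergence is strong if the cross-sectional density is strictly convex. If this density is uniformly convex, the $p$-th power of the error is $O(\ell^{r-\kappa})$ for $k>0$, and is exponentially small for $k=0$, whatever the value of $r$.

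The only proof of these results that we know of is the original one. It starts from a pair of test-functions, as in \cite{CMR}, and reaches a Caccioppoli inequality by hole filling and an iteration lemma. A second iteration gives local bounds and a third one gives the exponential rate. De Giorgi's slicing method is used once to identify the limit and once more for strong convergence.

We prove the same statements, namely Theorems 3.7, 4.1, 4.3, 4.4, 5.1 and 5.2 of \cite{LM}, without these steps. The quantity that we estimate is the excess $E_\ell(x')$ of the energy of $u_\ell$ on the section above $x'$ over the minimal cross-sectional energy. It is nonnegative, and once it is known to tend to zero, the limit is identified immediately. Comparing $u_\ell$ with $(1-\eta^q)u_\ell+\eta^qu_\infty$, where $\eta$ is a cut-off function and $u_\infty$ a cross-sectional minimizer, we bound $\int\eta^qE_\ell$ directly. A fixed exponent $q$ gives the polynomial rate. An exponent proportional to $\ell$ gives both the local bounds and the exponential rate. A few more lines settle the case $r=\kappa$, which is mentioned for $k>0$ in the introduction of \cite{LM} but is not included in the theorems proved there.

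Several ingredients are borrowed. Writing the gradient of a test-function as a convex combination with coefficients $1-\eta^q$ and $\eta^q$ is a device from regularity theory, see for example \cite{CLM,HS}. Comparison with convex combinations of $u_\ell$ and $u_\infty$ is already used in \cite{CMR,LM}. The passage from convergence of energies to strong convergence is classical \cite{BM,V}, and we end it with Fatou's lemma, as is done in \cite{LM}. The logarithmic cut-off used for $r=\kappa$ is the usual one from capacity theory. All these arguments are given in full below. The last section deals with vector-valued minimizers.

\section{Statement of the problem}

Let $1\le r<n$ and let $\omega'\subset\R^r$ and $\omega''\subset\R^{n-r}$ be bounded open sets, $\omega'$ being starshaped with respect to $0\in\omega'$. No regularity is required. The sets
$$\omega'_\ell=\ell\omega',\qquad\Omega_\ell=\omega'_\ell\times\omega''$$
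increase with $\ell$, to $\R^r$ and to $\Omega_\infty=\R^r\times\omega''$ respectively. We split points, vectors and gradients accordingly: $x=(x',x'')$, $\xi=(\xi',\xi'')$, $\nabla=(\nabla',\nabla'')$. Functions of $x''$ are also regarded as functions of $x$. We write $B_s$ for the open ball of $\R^r$ with center $0$ and radius $s$, and we fix $a>0$ such that $\overline{B_a}\subset\omega'$.

Let $F\colon\R^n\to\R$ be convex. In the notation of \cite{LM}, we put
$$F''(\xi'')=F(0,\xi''),\qquad G(\xi)=F(\xi)-F''(\xi''),$$
and we suppose that, for some $p>1$, $0\le k<p$ and $0<\lambda\le\Lambda$, and for all $\xi$,
\begin{gather}
\lambda|\xi|^p\le F(\xi)\le\Lambda(|\xi|^p+1),\label{HF}\\
\lambda(|\xi'|^p+k|\xi''|^{p-k}|\xi'|^k)\le G(\xi)\le\Lambda(|\xi'|^p+k|\xi''|^{p-k}|\xi'|^k).\label{HG}
\end{gather}
The convexity of $F''$ is measured by the nonnegative continuous function
$$D(\xi'',\zeta'')=F''(\xi'')+F''(\zeta'')-2F''\Bigl(\frac{\xi''+\zeta''}2\Bigr).$$
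\emph{When $k>0$, we assume} that there is $\beta>0$ such that, for all $\xi''$ and $\zeta''$,
\begin{equation}\label{U}
D(\xi'',\zeta'')\ge\beta|\xi''-\zeta''|^p.
\end{equation}
This is the midpoint case of the uniform strict convexity assumed in \cite{LM}. When $k=0$, condition \eqref{U} is in force only where we say so.

Recall that
$$\kappa=p\quad\text{if }k=0,\qquad\kappa=\frac{kp}{p-k}\quad\text{if }k>0.$$
We always have $\kappa>1$. Indeed, $G(\cdot,\xi'')$ is convex, hence locally Lipschitz, and it vanishes at $0$, so the lower bound in \eqref{HG} rules out $0<k<1$.

Given $f\in L^{p'}(\omega'')$, with $\frac1p+\frac1{p'}=1$, the two energies are
$$J_\ell(v)=\int_{\Omega_\ell}\bigl[F(\nabla v)-fv\bigr]\,dx,\qquad
J_\infty(v)=\int_{\omega''}\bigl[F''(\nabla''v)-fv\bigr]\,dx'',$$
defined on $W^{1,p}_0(\Omega_\ell)$ and on $V=W^{1,p}_0(\omega'')$ respectively. Both attain their minimum, by the direct method. We choose arbitrary minimizers $u_\ell$ and $u_\infty$, and set $w_\ell=u_\ell-u_\infty$. Smooth approximation and Fubini's theorem show that $u_\ell(x',\cdot)\in V$ for almost every $x'\in\omega'_\ell$.

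The letter $C$ stands for constants that depend only on the data, on $u_\infty$ and, when a fixed cylinder $\Omega_{\ell_0}$ is involved, on $\ell_0$.

\section{Preliminary estimates}

For almost every $x'\in\omega'_\ell$, we define the excess energy and the error on the section above $x'$ by
\begin{align*}
E_\ell(x')&=\int_{\omega''}\bigl[F(\nabla u_\ell)-fu_\ell\bigr]\,dx''-J_\infty(u_\infty),\\
N_\ell(x')&=\int_{\omega''}\bigl[|w_\ell|^p+|\nabla w_\ell|^p\bigr]\,dx''.
\end{align*}
We begin with their elementary properties.

\begin{lemma}\label{elementary}
Almost everywhere in $\omega'_\ell$, we have
\begin{gather}
E_\ell\ge\int_{\omega''}\bigl[\lambda|\nabla'u_\ell|^p+D(\nabla''u_\ell,\nabla''u_\infty)\bigr]\,dx''\ge0,\label{positive}\\
N_\ell\le C(E_\ell+1),\quad\text{and}\quad N_\ell\le CE_\ell\ \text{ if \eqref{U} holds}.\label{error}
\end{gather}
Moreover,
\begin{equation}\label{coarse}
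\int_{\omega'_\ell}E_\ell\,dx'\le C\ell^r.
\end{equation}
\end{lemma}

\begin{proof}
With $v=u_\ell(x',\cdot)\in V$, we have $E_\ell=\int_{\omega''}G(\nabla u_\ell)\,dx''+J_\infty(v)-J_\infty(u_\infty)$. By minimality of $u_\infty$,
$$J_\infty(v)-J_\infty(u_\infty)\ge J_\infty(v)+J_\infty(u_\infty)-2J_\infty\Bigl(\frac{v+u_\infty}2\Bigr)=\int_{\omega''}D(\nabla''v,\nabla''u_\infty)\,dx'',$$
so \eqref{positive} follows from \eqref{HG}.

Poincar\'e's inequality in $V$ gives $N_\ell\le C\int_{\omega''}|\nabla w_\ell|^p\,dx''$. Under \eqref{U}, this is at most $CE_\ell$ by \eqref{positive}. In general, \eqref{HF} and the inequalities of Poincar\'e and Young give $E_\ell\ge\frac\lambda2\int_{\omega''}|\nabla u_\ell|^p\,dx''-C$. This proves \eqref{error}.

Finally, \eqref{coarse} is the inequality $J_\ell(u_\ell)\le J_\ell(0)$, with $|\omega'_\ell|J_\infty(u_\infty)$ subtracted from both sides.
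\end{proof}

Here is the weighted inequality on which the rest of the article relies. We set $q_0=p+2\kappa$.

\begin{theorem}\label{weighted}
There are constants $c_1>0$ and $c_2\ge0$ such that, for all $\ell$, all real $q\ge q_0$ and all Lipschitz functions $\eta\colon\R^r\to[0,1]$ with compact support in $\omega'_\ell$,
\begin{equation}\label{main}
\int_{\omega'_\ell}\eta^qE_\ell\,dx'\le\int_{\omega'_\ell}\bigl(c_1q|\nabla'\eta|\bigr)^qE_\ell\,dx'+c_2\int_{\omega'_\ell}\eta^{q/2}\bigl(q|\nabla'\eta|\bigr)^\kappa\,dx'.
\end{equation}
If $k=0$ and \eqref{U} holds, we can take $c_2=0$.
\end{theorem}

\begin{proof}
Let $\rho=\eta^q$. Then $\nabla'\rho=\rho h$, where $h=q\nabla'\eta/\eta$ on $\{\eta>0\}$ and $h=0$ elsewhere. The function $v=(1-\rho)u_\ell+\rho u_\infty$ belongs to $W^{1,p}_0(\Omega_\ell)$, and its gradient is the convex combination
$$\nabla v=(1-\rho)\nabla u_\ell+\rho\,(-w_\ell h,\nabla''u_\infty).$$
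Since $F$ is convex,
\begin{equation}\label{convex}
F(\nabla v)\le(1-\rho)F(\nabla u_\ell)+\rho F''(\nabla''u_\infty)+\rho\,G(-w_\ell h,\nabla''u_\infty).
\end{equation}
We subtract $fv$ and integrate. With $\Gamma(x')=\int_{\omega''}G(-w_\ell h,\nabla''u_\infty)\,dx''$, the result reads $J_\ell(v)\le J_\ell(u_\ell)+\int_{\omega'_\ell}\rho(\Gamma-E_\ell)\,dx'$. By minimality of $u_\ell$,
\begin{equation}\label{comparison}
\int_{\omega'_\ell}\rho E_\ell\,dx'\le\int_{\omega'_\ell}\rho\,\Gamma\,dx'.
\end{equation}

It remains to bound $\Gamma$ pointwise. If $k=0$, then \eqref{HG} and \eqref{error} give
$$\Gamma\le\Lambda|h|^pN_\ell\le C|h|^pE_\ell+C|h|^\kappa,$$
and the last term can be omitted under \eqref{U}. If $k>0$, then $N_\ell\le CE_\ell$. Using \eqref{HG}, and then the inequalities of H\"older and Young with exponents $p/k$ and $p/(p-k)$, we get
$$\Gamma\le\Lambda|h|^pN_\ell+k\Lambda\|\nabla''u_\infty\|_{L^p(\omega'')}^{p-k}|h|^kN_\ell^{k/p}\le C|h|^pE_\ell+\tfrac13E_\ell+C|h|^\kappa.$$
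In both cases, for suitable $c_1$ and $c_2$ independent of $\ell$, $q$ and $\eta$,
$$3\Gamma\le E_\ell+(c_1|h|)^pE_\ell+c_2|h|^\kappa\le2E_\ell+(c_1|h|)^qE_\ell+c_2|h|^\kappa,$$
because $t^p\le1+t^q$ for $t\ge0$. We insert this in \eqref{comparison} multiplied by $3$, and subtract the finite quantity $2\int\rho E_\ell\,dx'$. This yields \eqref{main}, since $\rho|h|^q\le(q|\nabla'\eta|)^q$, $\rho|h|^\kappa=\eta^{q-\kappa}(q|\nabla'\eta|)^\kappa$ and $q-\kappa\ge q/2$.
\end{proof}

We apply this to one cut-off function, with two values of $q$.

\begin{corollary}\label{decay}
For all $\ell\ge1$,
\begin{equation}\label{polynomial}
\int_{B_{a\ell/2}}E_\ell\,dx'\le C\ell^{r-\kappa}.
\end{equation}
Furthermore, there is $\alpha>0$ such that, for every $\ell_0>0$ and all $\ell\ge\ell_0$,
\begin{equation}\label{exponential}
\int_{\omega'_{\ell_0}}E_\ell\,dx'\le C(e^{-\alpha\ell}+c_2).
\end{equation}
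\end{corollary}

\begin{proof}
Take $\eta(x')=\bigl(1-\frac{|x'|}{a\ell}\bigr)_+$, so that $|\nabla'\eta|\le\frac1{a\ell}$.

First let $q=q_0$. By \eqref{coarse}, the right-hand side of \eqref{main} is at most $C\ell^{r-q_0}+C\ell^{r-\kappa}$. As $\eta\ge\frac12$ on $B_{a\ell/2}$, we obtain \eqref{polynomial}.

Next let $q=a\ell/(2c_1)$. In view of \eqref{coarse}, it is enough to prove \eqref{exponential} for $\ell$ so large that $q\ge q_0$ and $\omega'_{\ell_0}\subset B_{a\ell/2}$. We have $c_1q|\nabla'\eta|\le\frac12$. The inequalities $1-t\le e^{-t}$ for $t\ge0$ and $1-t\ge e^{-2t}$ for $0\le t\le\frac12$ show that
$$\eta^{q/2}\le e^{-|x'|/(4c_1)}\ \text{ on }\R^r,\qquad\eta^q\ge e^{-|x'|/c_1}\ge\frac1C\ \text{ on }\omega'_{\ell_0}.$$
Hence \eqref{main} and \eqref{coarse} give $\int_{\omega'_{\ell_0}}E_\ell\,dx'\le C(2^{-q}\ell^r+c_2)$, and any positive $\alpha<a\ln2/(2c_1)$ will do.
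\end{proof}

Compactness follows, for every value of $r$.

\begin{theorem}\label{compactness}
For each $\ell_0$, the family $(u_\ell)_{\ell\ge\ell_0}$ is bounded in $W^{1,p}(\Omega_{\ell_0})$. Every sequence $\ell\to+\infty$ has a subsequence along which $u_\ell\rightharpoonup u^*$ weakly in $W^{1,p}(\Omega_{\ell_0})$ for all $\ell_0$. The limit vanishes on $\partial\Omega_\infty$, in the sense that $u^*(x',\cdot)\in V$ for almost every $x'$.
\end{theorem}

\begin{proof}
The bound comes from \eqref{error} and \eqref{exponential}, and the subsequence from a diagonal extraction. The functions having almost all their sections in $V$ form a closed, hence weakly closed, subspace of $W^{1,p}(\Omega_{\ell_0})$.
\end{proof}

\section{Identification of the limit}

The restriction on $r$ is only needed to make the excess vanish.

\begin{lemma}\label{vanishing}
If $r\le\kappa$, then $\int_{\omega'_{\ell_0}}E_\ell\,dx'\to0$ as $\ell\to+\infty$, for every $\ell_0$.
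\end{lemma}

\begin{proof}
For $r<\kappa$, which is the range of the theorems of \cite{LM}, this is immediate from \eqref{polynomial}.

Suppose that $r=\kappa$, so that $r>1$. Take $M\ge2$ with $\omega'_{\ell_0}\subset B_M$. Let $\eta$ be equal to $1$ on $B_M$, to $0$ outside $B_{M^2}$, and to $2-\ln|x'|/\ln M$ in between. Then $|\nabla'\eta|\le(M\ln M)^{-1}$ and $\int|\nabla'\eta|^r\,dx'=C(\ln M)^{1-r}$. For large $\ell$ we have $B_{M^2}\subset B_{a\ell/2}$, so \eqref{main} with $q=q_0$ and \eqref{polynomial} give
$$\limsup_{\ell\to+\infty}\int_{\omega'_{\ell_0}}E_\ell\,dx'\le C(M\ln M)^{-q_0}+C(\ln M)^{1-r}.$$
We conclude by letting $M\to+\infty$.
\end{proof}

\begin{theorem}\label{weak}
Let $r\le\kappa$. Then $\nabla'u_\ell\to0$ strongly in $L^p(\Omega_{\ell_0})$ for every $\ell_0$. Any limit $u^*$ as in Theorem \ref{compactness} is independent of $x'$, belongs to $W^{1,p}_0(\omega'')$ and minimizes $J_\infty$.
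\end{theorem}

\begin{proof}
The first assertion follows from \eqref{positive} and Lemma \ref{vanishing}. Thus $\nabla'u^*=0$ in $\Omega_\infty$, and $u^*$ is an element of $V$. The functional $v\mapsto\int_{\Omega_1}[F(\nabla v)-fv]\,dx$ is convex and continuous on $W^{1,p}(\Omega_1)$, hence weakly lower semicontinuous. Along the subsequence, we therefore have
$$|\omega'|\bigl(J_\infty(u^*)-J_\infty(u_\infty)\bigr)\le\liminf\int_{\omega'}E_\ell\,dx'=0,$$
so $u^*$ is a minimizer.
\end{proof}

Strict convexity turns this into strong convergence of the whole family.

\begin{theorem}\label{strong}
Let $r\le\kappa$ and let $F''$ be strictly convex. Then $u_\ell\to u_\infty$ strongly in $W^{1,p}(\Omega_{\ell_0})$ for every $\ell_0$.
\end{theorem}

\begin{proof}
The minimizer of $J_\infty$ is now unique, so $w_\ell\rightharpoonup0$ in $W^{1,p}(\Omega_{\ell_0})$ by Theorems \ref{compactness} and \ref{weak}. Write $z_\ell=\nabla''u_\ell$ and $z=\nabla''u_\infty$. By Theorem \ref{weak} and Poincar\'e's inequality on the sections, it suffices to show that $z_\ell\to z$ in $L^p(\Omega_{\ell_0})$.

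Let $0<\varepsilon<M$. By strict convexity, $D$ has a positive minimum $\gamma$ on the compact set where $|\xi''|\le M$, $|\zeta''|\le M$ and $|\xi''-\zeta''|\ge\varepsilon$. Chebyshev's inequality, \eqref{positive} and the boundedness of $z_\ell$ in $L^p(\Omega_{\ell_0})$ give
$$\bigl|\{x\in\Omega_{\ell_0};\,|z_\ell-z|\ge\varepsilon\}\bigr|\le\frac1\gamma\int_{\omega'_{\ell_0}}E_\ell\,dx'+\frac C{M^p}.$$
Letting $\ell$ and then $M$ tend to infinity, we see that $z_\ell\to z$ in measure.

Next, since $G\ge0$, the definition of $E_\ell$ yields
$$\int_{\Omega_{\ell_0}}\bigl[F''(z_\ell)-F''(z)\bigr]\,dx\le\int_{\omega'_{\ell_0}}E_\ell\,dx'+\int_{\Omega_{\ell_0}}fw_\ell\,dx,$$
and the right-hand side tends to $0$. The functions $F''(z_\ell)+F''(z)-2^{1-p}\lambda|z_\ell-z|^p$ are nonnegative by \eqref{HF}, and they converge in measure to $2F''(z)$. By Fatou's lemma,
$$2\int_{\Omega_{\ell_0}}F''(z)\,dx\le2\int_{\Omega_{\ell_0}}F''(z)\,dx-2^{1-p}\lambda\limsup_{\ell\to+\infty}\int_{\Omega_{\ell_0}}|z_\ell-z|^p\,dx.$$
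The upper limit is thus zero.
\end{proof}

\section{Convergence rates}

Under \eqref{U} the excess controls the error, so the rates are already contained in Corollary \ref{decay}.

\begin{theorem}\label{rates}
Let $\ell_0>0$. If $0<k<p$, then for all $\ell\ge\ell_0$,
$$\|u_\ell-u_\infty\|^p_{W^{1,p}(\Omega_{\ell_0})}\le C\ell^{\,r-\frac{kp}{p-k}}.$$
If $k=0$ and \eqref{U} holds, then for every $r<n$ and all $\ell\ge\ell_0$,
$$\|u_\ell-u_\infty\|^p_{W^{1,p}(\Omega_{\ell_0})}\le Ce^{-\alpha\ell},$$
where $\alpha>0$ depends neither on $\ell$ nor on $\ell_0$.
\end{theorem}

\begin{proof}
In both cases, the left-hand side is $\int_{\omega'_{\ell_0}}N_\ell\,dx'\le C\int_{\omega'_{\ell_0}}E_\ell\,dx'$, by \eqref{error}. The first estimate follows from \eqref{polynomial} when $\ell\ge1$ and $\omega'_{\ell_0}\subset B_{a\ell/2}$, and from \eqref{coarse} in the remaining bounded range of $\ell$. The second one is \eqref{exponential} with $c_2=0$.
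\end{proof}

For instance, the second estimate applies to the Laplacian. For the $p$-Laplacian with $p>2$, we have $k=2$, and Theorem \ref{strong} gives strong convergence for $r\le2p/(p-2)$. For this particular equation, convergence is known for all $r$, see \cite{CX}.

\section{Extension to the vectorial case}

Le Dret and Mokrane observe that their results remain valid for $\R^m$-valued functions, under the same growth and convexity hypotheses. This is also true of the proofs above. Gradients are then matrices with the Euclidean norm, $fv$ is a scalar product, and $w_\ell h$ becomes $w_\ell\otimes h$, whose norm is still $|w_\ell||h|$. No other change is needed.

On the other hand, the two matrices combined in \eqref{convex} are in general not rank-one connected, so that this step uses the full convexity of $F$. Like that of \cite{LM}, our argument does not reach the quasiconvex or polyconvex energies of nonlinear elasticity.

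\end{document}
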